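# A short proof of the existence of the dynamics and of Lieb–Robinson estimates for anharmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Amour, Lévy-Bruhl and Nourrigat on infinite chains of anharmonic oscillators, under their hypotheses. The uniform estimates are checked separately for the kinetic and the potential evolutions, where they are elementary, and are carried over to the full evolution by Trotter's formula.

## 1. Introduction. Statement of results.

For a chain of coupled quantum oscillators, the Schrödinger equation defines an evolution on every finite set of sites. To describe the infinite chain, one needs an algebra of observables on which these evolutions converge. For bounded interactions, convergence follows from the propagation estimate of Lieb and Robinson [LI-R]; see [N-O-S]. Nachtergaele, Raz, Schlein and Sims [N-R-S-S] obtained such an estimate for harmonic lattices with on-site perturbations. Amour, Lévy-Bruhl and Nourrigat [A-L-N] allowed unbounded pair perturbations, and constructed the dynamics on an algebra $\mathcal W_2$ defined by commutators with positions and momenta.

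Other constructions have been given since. In [N-S-S-S-Z] the infinite harmonic dynamics is perturbed in a growing region. Buchholz [BU] treats bounded interactions in the resolvent algebra, Kanda [KA] bounded on-site perturbations of harmonic systems on graphs, and Lemm and Siebert [LE-S] the quartic on-site potential. These works concern other hypotheses or other algebras. For the theorems of [A-L-N] we know only the original proof.

That proof solves three operator-valued differential systems: for the evolved positions and momenta, for their commutators with an observable, and for the double commutators. The commutators are identified with the solutions by uniqueness in Sobolev spaces of negative order. Our purpose is to show that all this can be avoided, by two remarks.

- The norms to be estimated are lower semicontinuous under strong limits. It is therefore enough to estimate one factor of a Trotter product, and such a factor acts explicitly on positions and momenta.
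- The limit of infinite volume requires only simple commutators. They control matrix elements, and a choice of test vector turns this into a norm estimate.

The argument applies directly to observables of arbitrary support, and it halves the general bound of [A-L-N] on the propagation speed.

*The model.* Let $\mathcal H_E$ be the symmetric Fock space over $\ell^2(E)$, $E\subset\mathbb Z$, with vacuum $\Omega_E$. Then $\mathcal H=\mathcal H_{\mathbb Z}=\mathcal H_E\otimes\mathcal H_{E^c}$. For finite $E$ we identify $\mathcal H_E$ with $L^2(\mathbb R^E)$. The vacuum becomes the standard Gaussian, and the position and momentum at a site $\lambda\in E$ are $Q_\lambda=x_\lambda$ and $P_\lambda=-i\partial_\lambda$. An operator $A$ has finite support if it acts only on such a factor $\mathcal H_E$; the smallest such $E$ is denoted by $\sigma(A)$.

Fix $a>2b>0$. For $\Lambda_n=\{-n,\dots,n\}$, set $H_n=T_n+V_n$, where
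$$
T_n=\frac12\sum_{\lambda\in\Lambda_n}P_\lambda^2,\qquad
V_n=\frac a2\sum_{\lambda\in\Lambda_n}x_\lambda^2-b\sum_{\lambda=-n}^{n-1}x_\lambda x_{\lambda+1}+\sum_{\lambda,\mu\in\Lambda_n}v_{\lambda\mu}.
$$

*Hypotheses on the potentials.* Each $v_{\lambda\mu}$ is a real, tempered $C^3$ function of $(x_\lambda,x_\mu)$, or of $x_\lambda$ alone if $\lambda=\mu$. There are $C_0,\gamma_0>0$ such that
$$
|\nabla v_{\lambda\mu}(0)|+\sum_{2\le|\beta|\le3}\|\xi^\beta\,\widehat{v_{\lambda\mu}}\|_{L^1}\le C_0e^{-\gamma_0|\lambda-\mu|}.\tag{1.1}
$$
These are the hypotheses (H1) and (H2) of [A-L-N].

By the Riemann–Lebesgue lemma, $v_{\lambda\mu}=o(|x|^2)$ at infinity. By the Kato–Rellich theorem, $H_n$ is then self-adjoint on the domain of the harmonic oscillator of $\Lambda_n$. This is the common domain of the monomials of degree at most two in $Q_\lambda,P_\lambda$, $\lambda\in\Lambda_n$. We let $H_n$ act in $\mathcal H$ and put
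$$
\alpha_n^t(A)=e^{itH_n}Ae^{-itH_n},\qquad A\in\mathcal L(\mathcal H).
$$

*Spaces and algebras.* The letters $Y,Y'$ always run over the set $\{Q_\lambda,P_\lambda:\lambda\in\mathbb Z\}$. The spaces $\mathcal H^k\subset\mathcal H$ and $\mathcal W_k\subset\mathcal L(\mathcal H)$ consist of the elements for which the following norms are defined and finite:
$$
\|f\|_{\mathcal H^1}=\|f\|+\sup_Y\|Yf\|,\qquad
\|f\|_{\mathcal H^2}=\|f\|_{\mathcal H^1}+\sup_{Y,Y'}\|Y'Yf\|,
$$
$$
\|A\|_{\mathcal W_1}=\|A\|+\sum_Y\|[Y,A]\|,\qquad
\|A\|_{\mathcal W_2}=\|A\|_{\mathcal W_1}+\frac12\sum_{Y,Y'}\|[Y',[Y,A]]\|.
$$

Each theorem below contains the theorem of [A-L-N] with the same number, since the norms of index 1 are dominated by those of index 2. The constants $C,M$ depend only on the model and, where it appears, on $\gamma$. They may change from line to line.

**Theorem 1.1.** *Let $k\in\{1,2\}$ and $A\in\mathcal W_k$. For every real $t$, the sequence $\alpha_n^t(A)$ has a strong limit $\alpha^t(A)$. All these operators belong to $\mathcal W_k$, and*
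$$
\|\alpha_n^t(A)\|_{\mathcal W_k}\le Ce^{M|t|}\|A\|_{\mathcal W_k},\qquad
\|\alpha^t(A)\|_{\mathcal W_k}\le Ce^{M|t|}\|A\|_{\mathcal W_k}.\tag{1.2}
$$
*For each $f\in\mathcal H$, the vector $\alpha^t(A)f$ depends continuously on $t$. The maps $\alpha^t$ form a group of $\ast$-automorphisms of $\mathcal W_k$. They preserve the operator norm, and so extend to the closure of $\mathcal W_k$ in $\mathcal L(\mathcal H)$.*

**Theorem 1.2.** *Let $0<\gamma<\gamma_0$. If $A\in\mathcal W_1$ is supported in $\Lambda_n$, then*
$$
\|\alpha_n^t(A)-\alpha^t(A)\|_{\mathcal L(\mathcal H^1,\mathcal H)}\le Ce^{M|t|}e^{-\frac\gamma2d(\sigma(A),\Lambda_n^c)}\|A\|_{\mathcal W_1}.\tag{1.3}
$$
*For every $A\in\mathcal W_1$ and $k=1,2$,*
$$
\|\alpha^t(A)\|_{\mathcal L(\mathcal H^k,\mathcal H)}\le Ce^{M|t|}\|A\|_{\mathcal L(\mathcal H^k,\mathcal H)}.\tag{1.4}
$$

In [A-L-N], (1.3) is stated for $\mathcal H^2$ and $\mathcal W_2$, with an unspecified positive rate. The next two results serve there to extend $\alpha^t$ beyond finite supports. We do not need them for this, but their proofs are also short.

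**Theorem 1.3.** *Every $A\in\mathcal W_2$ is the limit in $\mathcal L(\mathcal H^1,\mathcal H)$ of finitely supported operators $A_n$ with $\|A_n\|_{\mathcal W_2}\le\|A\|_{\mathcal W_2}$.*

**Theorem 1.4.** *If a sequence in the closed unit ball of $\mathcal W_2$ converges in $\mathcal L(\mathcal H^2,\mathcal H)$, then it converges strongly on $\mathcal H$ to an element of that ball.*

*Lieb–Robinson inequalities.* Let $\tau_h$ denote the translation of observables by $h\in\mathbb Z$. The constant $S_\gamma$ is defined, as in [A-L-N], by (3.8) below.

**Theorem 1.5.** *Let $A,B\in\mathcal W_1$ have finite supports, and let $0<\gamma<\gamma_0$. Then*
$$
\|[\alpha^t(A),B]\|_{\mathcal L(\mathcal H^1,\mathcal H)}\le C\|A\|_{\mathcal W_1}\|B\|_{\mathcal W_1}\,e^{\sqrt{S_\gamma}\,|t|-\gamma d(\sigma(A),\sigma(B))},\tag{1.5}
$$
*and likewise for $\alpha_n^t$. If $v_0>\sqrt{S_\gamma}/\gamma$, and if $(h_j,t_j)$ tends to infinity in $\mathbb Z\times\mathbb R$ with $|h_j|\ge v_0|t_j|$, then $[\alpha^{t_j}(A),\tau_{h_j}(B)]$ tends strongly to $0$.*

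The propagation speed is thus at most $\inf_\gamma\sqrt{S_\gamma}/\gamma$, compared with $\inf_\gamma2\sqrt{S_\gamma}/\gamma$ in [A-L-N]. We do not revisit the special estimate given there for the cyclic harmonic chain.

Several ingredients come from [A-L-N] and are proved again here: the semicontinuity argument, the Fourier representation of the potentials with the maps $K_{\lambda\mu}$, and the use of the vacuum to localize an operator. Comparing two volumes by Duhamel's formula is standard [N-O-S]. Estimating the kinetic and potential steps separately is customary in the analysis of splitting schemes; see [G-J-P] and [B-G-S-L]. The rotation in the Appendix is the one of Maurey and Pisier [PI]. Its quantum version, the beam splitter, is studied together with commutator seminorms in [G-R] and [K-R], and the diameter bound of [K-R] is a close relative of Proposition 2.2.

Sections 2 and 3 contain the estimates that do not involve time. Section 4 treats a finite number of sites, Section 5 the limit, and Section 6 the Lieb–Robinson inequalities. The Appendix is needed only for Theorems 1.3 and 1.5.

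## 2. Operators in the Fock space.

Scalar products are linear in the first variable. Let $\mathcal D$ be the linear span of the occupation number basis. It is a core for every $Y$, and $Y\mathcal D\subset\mathcal D$.

*Commutators.* If $A$ is bounded and $X$ is symmetric, $[X,A]$ means the form $\langle Af,Xg\rangle-\langle AXf,g\rangle$, taken on $\mathcal H^1$ unless otherwise stated. A bounded form is identified with an operator. For $X=Y$ it suffices to check boundedness on the core $\mathcal D$. By self-adjointness, $A$ then preserves the domain of $Y$, and $YAf=AYf+[Y,A]f$ on that domain. Hence the Leibniz rule holds, and the $\mathcal W_k$ are $\ast$-algebras. We write
$$
\delta_\lambda(A)=\|[Q_\lambda,A]\|+\|[P_\lambda,A]\|.
$$

It is convenient to use norms defined by recursion. Put $\|\cdot\|_0=\|\cdot\|$ and
$$
\|f\|_{k+1}=\|f\|+\sup_Y\|Yf\|_k,\qquad
\|A\|_{k+1}=\|A\|+\sum_Y\|[Y,A]\|_k.\tag{2.1}
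$$
These are the norms of Section 1 for the index 1, and agree with them within a factor 2 for the index 2. The identity $YAf=AYf+[Y,A]f$ gives
$$
\|Af\|_1\le\|A\|_1\|f\|_1.\tag{2.2}
$$

*Truncation.* The forms $\|Q_\lambda f\|^2+\|P_\lambda f\|^2$ are all diagonal in the occupation number basis. Thus the partial sums $f_N\in\mathcal D$ of the expansion of $f\in\mathcal H^1$ satisfy
$$
\|f_N-f\|\to0,\qquad\|f_N\|_1\le\sqrt2\,\|f\|_1.\tag{2.3}
$$

**Proposition 2.1.** *Let $k\in\{1,2\}$. Suppose that $(f_j)$ is bounded in $\mathcal H^k$ and tends to $f$ in $\mathcal H$, and that $(A_j)$ is bounded in $\mathcal W_k$ and tends strongly to $A$. Then*
$$
\|f\|_k\le\liminf\|f_j\|_k,\qquad\|A\|_k\le\liminf\|A_j\|_k.
$$
*The second inequality also holds for $\|\cdot\|_{\mathcal W_k}$ and for each $\delta_\lambda$.*

*Proof.* With $g,g'$ ranging over the unit vectors of $\mathcal D$, and allowing the value $+\infty$,
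$$
\|Yf\|=\sup_g|\langle f,Yg\rangle|,\qquad
\|[Y,A]\|=\sup_{g,g'}|\langle Ag,Yg'\rangle-\langle AYg,g'\rangle|.
$$
These are suprema of continuous functions of $f$ and of $A$, so they are lower semicontinuous, as is $\|A\|$. The same applies to the terms of second order, on moving both $Y$ and $Y'$ onto the test vectors. Suprema and sums of nonnegative functions preserve lower semicontinuity. ∎

*Proof of Theorem 1.4.* The sequence is bounded in $\mathcal L(\mathcal H)$ and converges on a dense subspace, so it converges strongly. Apply Proposition 2.1. ∎

*Localization.* For $E\subset\mathbb Z$, define $J_E:\mathcal H_{E^c}\to\mathcal H$ by $J_Eu=\Omega_E\otimes u$, and set
$$
\rho_E(A)=I_E\otimes J_E^*AJ_E.
$$
This operator acts trivially on the sites of $E$. The following estimate is proved in the Appendix.

**Proposition 2.2.** *For $E\subset\mathbb Z$, $A\in\mathcal W_1$ and $f\in\mathcal H^1$,*
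$$
\|(A-\rho_E(A))f\|\le C\|f\|_1\sum_{\lambda\in E}\delta_\lambda(A).
$$

*Proof of Theorem 1.3.* The map $\rho_E$ does not increase the operator norm. The commutator $[Y,\rho_E(A)]$ vanishes if the site of $Y$ is in $E$, and equals $\rho_E([Y,A])$ otherwise. So $\rho_E$ does not increase the norm of $\mathcal W_2$ either. Take $A_n=\rho_{\Lambda_n^c}(A)$, and use Proposition 2.2 and the convergence of $\sum_\lambda\delta_\lambda(A)$. ∎

## 3. Commutators with the potentials.

*Exponentials.* Let $\xi$ be a finitely supported real sequence. Put $|\xi|=\sum|\xi_\lambda|$, $X=\xi\cdot Q$, and
$$
\Phi_\xi(B)=\int_0^1e^{i\theta X}Be^{i(1-\theta)X}\,d\theta.
$$
Integrals of operators are taken in the weak sense. For $A\in\mathcal W_1$, $B$ bounded and $f,g\in\mathcal H^1$, we have
$$
[e^{iX},A]=i\,\Phi_\xi([X,A]),\tag{3.1}
$$
$$
\|\Phi_\xi(B)\|_k\le(1+|\xi|)^k\|B\|_k\qquad(k=0,1),\tag{3.2}
$$
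$$
|\langle(\Phi_\xi(B)-B)f,g\rangle|\le|\xi|\,\|B\|\,\|f\|_1\|g\|_1.\tag{3.3}
$$
Indeed, $e^{i\theta X}$ commutes with $Q_\lambda$, and $[P_\lambda,e^{i\theta X}]=\theta\xi_\lambda e^{i\theta X}$. So $e^{i\theta X}$ preserves $\mathcal H^1$, and the Leibniz rule gives (3.2). Differentiating $\langle Ae^{i(1-\theta)X}f,e^{-i\theta X}g\rangle$ in $\theta$ gives (3.1). Finally, (3.3) follows from $\|(e^{i\theta X}-I)f\|\le|\theta|\,|\xi|\,\|f\|_1$.

*Fourier representation.* Let $v=v_{\lambda\mu}$, a function of $r=1$ or $2$ variables. By (1.1), $(2\pi)^{-r}\hat v$ coincides away from the origin with a function $\varphi$, and
$$
v(x)=v(0)+\nabla v(0)\cdot x+\int(e^{i\xi\cdot x}-1-i\xi\cdot x)\,\varphi(\xi)\,d\xi,
\qquad
\int(|\xi|^2+|\xi|^3)|\varphi|\,d\xi\le Ce^{-\gamma_0|\lambda-\mu|}.\tag{3.4}
$$
To check the equality, note that its two sides agree to first order at $0$ and have the same second derivatives by Fourier inversion.

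**Proposition 3.1.** *Let $F_\lambda$ be multiplication by $\partial_\lambda V_n$. There are linear maps $K_{\lambda\mu}=K_{\mu\lambda}$ on $\mathcal L(\mathcal H)$, for $\lambda,\mu\in\Lambda_n$, such that*
$$
[F_\lambda,A]=\sum_{\mu\in\Lambda_n}K_{\lambda\mu}([Q_\mu,A]),\qquad A\in\mathcal W_1.\tag{3.5}
$$
*For $k=0,1$, uniformly in $n$,*
$$
\|K_{\lambda\mu}(B)\|_k\le Ce^{-\gamma_0|\lambda-\mu|}\|B\|_k,\qquad
\|F_\lambda f\|_k\le C\|f\|_{k+1}.\tag{3.6}
$$

*Proof.* We can write $\partial_\lambda\partial_\mu V_n(x)=\int e^{i\xi\cdot x}\,dm_{\lambda\mu}(\xi)$. The quadratic part contributes a point mass at the origin. Each $v$ contributes $-\xi_\lambda\xi_\mu\varphi(\xi)\,d\xi$, carried by its coordinate line or plane. Summing the bounds (3.4) gives
$$
\int(1+|\xi|)\,d|m_{\lambda\mu}|\le Ce^{-\gamma_0|\lambda-\mu|}.
$$
Set $K_{\lambda\mu}=\int\Phi_\xi\,dm_{\lambda\mu}(\xi)$. The first estimate in (3.6) follows from (3.2).

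Identity (3.5) can be checked on each term of $V_n$. For the quadratic part it holds because $\Phi_0$ is the identity. For a term $v$, apply (3.1) in
$$
\partial_\lambda v(x)=\partial_\lambda v(0)+\int i\xi_\lambda(e^{i\xi\cdot x}-1)\,\varphi(\xi)\,d\xi.
$$
This integral converges absolutely when applied to a vector of $\mathcal H^1$.

Finally, (1.1) and the bound on the second derivatives give
$$
|\partial_\lambda V_n(x)|\le C+C\sum_\mu e^{-\gamma_0|\lambda-\mu|}|x_\mu|.
$$
Hence $\|F_\lambda f\|\le C\|f\|_1$. For $f\in\mathcal H^2$, the product rule shows that $YF_\lambda f-F_\lambda Yf$ is $0$ if $Y=Q_\mu$, and $-i(\partial_\mu\partial_\lambda V_n)f$ if $Y=P_\mu$. Hence $\|F_\lambda f\|_1\le C\|f\|_2$. ∎

From now on we fix $0<\gamma<\gamma_0$. The triangle inequality gives
$$
\sum_{\mu\in\mathbb Z}e^{-\gamma_0|\lambda-\mu|}e^{-\gamma|\mu-\nu|}\le Ce^{-\gamma|\lambda-\nu|}.\tag{3.7}
$$
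Let $\|K_{\lambda\mu}\|$ be the norm of $K_{\lambda\mu}$ on $\mathcal L(\mathcal H)$. By (3.6) and (3.7), there is a number $S_\gamma>0$, independent of $n$, such that
$$
\sum_{\mu\in\Lambda_n}\|K_{\lambda\mu}\|\,e^{-\gamma|\mu-\nu|}\le S_\gamma\,e^{-\gamma|\lambda-\nu|},\qquad\lambda,\nu\in\Lambda_n.\tag{3.8}
$$
Any such number may be used in Theorem 1.5.

**Proposition 3.2.** *Let $m<n$ and $B\in\mathcal W_1$. For $f,g\in\mathcal H^1\cap D(H_n)$,*
$$
|\langle[H_n-H_m,B]f,g\rangle|\le C\|f\|_1\|g\|_1\sum_{\lambda\notin\Lambda_m}\sum_{\mu\in\mathbb Z}e^{-\gamma_0|\lambda-\mu|}\delta_\mu(B).
$$

*Proof.* Each term $h$ of $H_n-H_m$ involves a pair of sites $\lambda,\mu$, possibly equal, with $\lambda\notin\Lambda_m$. There are at most three terms per pair. It is therefore enough to prove
$$
|\langle[h,B]f,g\rangle|\le Ce^{-\gamma_0|\lambda-\mu|}\big(\delta_\lambda(B)+\delta_\mu(B)\big)\|f\|_1\|g\|_1.
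$$
For the quadratic terms, $|\lambda-\mu|\le1$ and we use
$$
\langle[YY',B]f,g\rangle=\langle[Y',B]f,Yg\rangle+\langle[Y,B]Y'f,g\rangle.
$$
For a term $v$, (3.4) and (3.1) give the identity of forms
$$
[v,B]=[\nabla v(0)\cdot Q,B]+i\int(\Phi_\xi-\mathrm{id})\big([\xi\cdot Q,B]\big)\,\varphi(\xi)\,d\xi.
$$
Since $\|[\xi\cdot Q,B]\|\le|\xi|(\delta_\lambda(B)+\delta_\mu(B))$, the bound follows from (1.1), (3.3) and (3.4). ∎

## 4. Evolution in a finite volume.

We use Trotter's formula in the following form [RE-SI, Theorem VIII.30]. If $T$ and $V$ are self-adjoint, and $T+V$ is self-adjoint on $D(T)\cap D(V)$, then $(e^{itT/N}e^{itV/N})^N$ tends strongly to $e^{it(T+V)}$.

It applies to $T_n$ and $V_n$: their sum on $D(T_n)\cap D(V_n)$ is a symmetric extension of $H_n$, hence equal to $H_n$. All the operators being unitary, the adjoints converge strongly too. With $U_N=(e^{itT_n/N}e^{itV_n/N})^N$, we thus have the strong limits
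$$
U_N\to e^{itH_n},\qquad U_NAU_N^*\to\alpha_n^t(A).\tag{4.1}
$$

*One factor.* Let $U$ be $e^{isV_n}$ or $e^{isT_n}$. For $\lambda\in\Lambda_n$ put
$$
(\dot Q_\lambda,\dot P_\lambda)=(0,F_\lambda)\quad\text{if }U=e^{isV_n},\qquad
(\dot Q_\lambda,\dot P_\lambda)=(-P_\lambda,0)\quad\text{if }U=e^{isT_n},
$$
and put $\dot Y=0$ at the other sites. Then, for $f\in\mathcal H^1$ and $A\in\mathcal W_1$,
$$
YUf=U(Y+s\dot Y)f,\qquad[Y,UAU^*]=U[Y+s\dot Y,A]U^*.\tag{4.2}
$$
The first identity is the product rule, applied after a Fourier transformation in the kinetic case. With (3.6), it shows that $U$ and $U^*$ preserve $\mathcal H^1$. The second identity then follows from the first.

**Proposition 4.1.** *For $k=1,2$, uniformly in $n$,*
$$
\|e^{itH_n}f\|_k\le e^{M|t|}\|f\|_k,\qquad\|\alpha_n^t(A)\|_k\le e^{M|t|}\|A\|_k.
$$

*Proof.* Proposition 3.1 provides a constant $c$ such that, for $k=0,1$ and for both choices of $U$,
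$$
\sup_Y\|\dot Yf\|_k\le c\|f\|_{k+1},\qquad\sum_Y\|[\dot Y,A]\|_k\le c\|A\|_{k+1}.
$$
We claim that, for $k=0,1,2$,
$$
\|Uf\|_k\le(1+c|s|)^k\|f\|_k,\qquad\|UAU^*\|_k\le(1+c|s|)^k\|A\|_k.
$$
This is clear for $k=0$. If it holds for some $k\le1$, then by (2.1) and (4.2)
$$
\|UAU^*\|_{k+1}\le\|A\|+(1+c|s|)^k\sum_Y\|[Y+s\dot Y,A]\|_k\le(1+c|s|)^{k+1}\|A\|_{k+1}.
$$
For vectors the computation is the same, with a supremum in place of the sum.

The $2N$ factors of $U_N$ therefore multiply these norms by at most $(1+c|t|/N)^{4N}\le e^{4c|t|}$. We conclude by (4.1) and Proposition 2.1. ∎

The same argument with weights gives the decay in space.

**Proposition 4.2.** *For $A\in\mathcal W_1$ and $\nu\in\mathbb Z$, uniformly in $n$,*
$$
\delta_\nu(\alpha_n^t(A))\le Ce^{\sqrt{S_\gamma}\,|t|}\sum_{\mu\in\mathbb Z}e^{-\gamma|\nu-\mu|}\delta_\mu(A).
$$

*Proof.* If $\nu\notin\Lambda_n$, the left side equals $\delta_\nu(A)$. Otherwise put $\omega=\sqrt{S_\gamma}$ and
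$$
q(A)=\omega\sum_\mu e^{-\gamma|\nu-\mu|}\|[Q_\mu,A]\|,\qquad
p(A)=\sum_\mu e^{-\gamma|\nu-\mu|}\|[P_\mu,A]\|.
$$
By (3.5), (3.8) and the symmetry of $K_{\lambda\mu}$,
$$
\sum_{\lambda\in\Lambda_n}e^{-\gamma|\nu-\lambda|}\|[F_\lambda,A]\|\le\omega\,q(A).
$$
Let $s=t/N$ and $\eta=\omega|s|$. By (4.2), conjugation by $e^{isV_n}$ preserves $q$ and increases $p$ by at most $\eta q$. Conjugation by $e^{isT_n}$ preserves $p$ and increases $q$ by at most $\eta p$. The two together multiply $p+q$ by at most $1+\eta+\eta^2$. Hence
$$
\min(1,\omega)\,\delta_\nu(U_NAU_N^*)\le(1+\eta+\eta^2)^N\big(p(A)+q(A)\big).
$$
As $N\to\infty$, $(1+\eta+\eta^2)^N$ tends to $e^{\omega|t|}$. We conclude again by (4.1) and Proposition 2.1. ∎

## 5. The limit of infinite volume.

For $A\in\mathcal W_1$ and $E\subset\mathbb Z$, set
$$
\varepsilon(A,E)=\sum_{\lambda\in E}\sum_{\mu\in\mathbb Z}e^{-\gamma|\lambda-\mu|}\delta_\mu(A)\le C\sum_{\mu\in\mathbb Z}e^{-\gamma d(\mu,E)}\delta_\mu(A).
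$$
By dominated convergence, $\varepsilon(A,\Lambda_m^c)\to0$ as $m\to\infty$. If $A$ has finite support, then
$$
\varepsilon(A,E)\le Ce^{-\gamma d(\sigma(A),E)}\|A\|_1.\tag{5.1}
$$

**Proposition 5.1.** *For $m<n$, $A\in\mathcal W_1$ and $f\in\mathcal H^1$,*
$$
\|(\alpha_n^t(A)-\alpha_m^t(A))f\|^2\le Ce^{M|t|}\,\varepsilon(A,\Lambda_m^c)\,\|A\|_1\|f\|_1^2.\tag{5.2}
$$

*Proof.* Write $R=\alpha_n^t(A)-\alpha_m^t(A)$.

*First step.* Let $f,g\in\mathcal D$. For $s$ between $0$ and $t$, put $f_s=e^{i(s-t)H_n}f$, $g_s=e^{i(s-t)H_n}g$, and
$$
\psi(s)=\langle Ae^{-isH_m}f_s,\,e^{-isH_m}g_s\rangle.
$$
Then $\psi(0)-\psi(t)=\langle Rf,g\rangle$. The vectors $f_s,g_s$ lie in $D(H_n)\subset D(H_m)$, so $\psi$ is differentiable, and
$$
\psi'(s)=-i\,\langle[H_n-H_m,\alpha_m^s(A)]f_s,g_s\rangle.
$$
We estimate this by Proposition 3.2. Proposition 4.1 bounds $\|f_s\|_1$ and $\|g_s\|_1$. Proposition 4.2 and (3.7) give
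$$
\sum_{\lambda\notin\Lambda_m}\sum_\mu e^{-\gamma_0|\lambda-\mu|}\delta_\mu(\alpha_m^s(A))\le Ce^{M|s|}\,\varepsilon(A,\Lambda_m^c).
$$
By the mean value inequality,
$$
|\langle Rf,g\rangle|\le Ce^{M|t|}\,\varepsilon(A,\Lambda_m^c)\,\|f\|_1\|g\|_1.\tag{5.3}
$$
Since $R$ is bounded, (2.3) extends this to all $f,g\in\mathcal H^1$.

*Second step.* By (2.2) and Proposition 4.1, the vector $g=Rf$ lies in $\mathcal H^1$, with $\|g\|_1\le2e^{M|t|}\|A\|_1\|f\|_1$. This choice of $g$ in (5.3) gives (5.2). ∎

*Proof of Theorems 1.1 and 1.2.* By (5.2), $\alpha_n^t(A)$ converges in $\mathcal L(\mathcal H^1,\mathcal H)$, uniformly for bounded $t$. Since $\|\alpha_n^t(A)\|=\|A\|$ and $\mathcal H^1$ is dense, $\alpha_n^t(A)f$ converges for every $f\in\mathcal H$, again uniformly for bounded $t$. The limit $\alpha^t(A)f$ is therefore continuous in $t$.

Propositions 4.1 and 2.1 give (1.2). Letting $n\to\infty$ in (5.2) and using (5.1) gives (1.3). For (1.4), pass to the limit in
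$$
\|\alpha_n^t(A)f\|=\|Ae^{-itH_n}f\|\le Ce^{M|t|}\|A\|_{\mathcal L(\mathcal H^k,\mathcal H)}\|f\|_{\mathcal H^k},
$$
which follows from Proposition 4.1.

Each $\alpha^t$ is a pointwise strong limit of isometric $\ast$-homomorphisms. It is therefore a $\ast$-homomorphism, and $\|\alpha^t(A)\|\le\|A\|$. For the group law, write
$$
\alpha_n^{t+s}(A)=\alpha_n^t(\alpha^s(A))+\alpha_n^t\big(\alpha_n^s(A)-\alpha^s(A)\big).
$$
Applied to $f\in\mathcal H^1$, the last term has norm at most $e^{M|t|}\|\alpha_n^s(A)-\alpha^s(A)\|_{\mathcal L(\mathcal H^1,\mathcal H)}\|f\|_1$, which tends to $0$. Hence $\alpha^{t+s}=\alpha^t\alpha^s$. In particular $\alpha^t$ has the contractive inverse $\alpha^{-t}$, so it preserves the operator norm. ∎

By (1.4) and Theorem 1.3, $\alpha^t$ is determined on $\mathcal W_2$ by its values on finitely supported operators. It thus coincides with the extension constructed in [A-L-N].

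## 6. The Lieb–Robinson inequalities.

*Proof of Theorem 1.5.* Put $E=\sigma(B)$, $A_t=\alpha_n^t(A)$ and $R=A_t-\rho_E(A_t)$. Since $\rho_E(A_t)$ commutes with $B$, we have $[A_t,B]=RB-BR$. Proposition 2.2 with (2.2), and then Proposition 4.2, give
$$
\|[A_t,B]f\|\le C\|B\|_1\|f\|_1\sum_{\lambda\in E}\delta_\lambda(A_t)
\le Ce^{\sqrt{S_\gamma}\,|t|}\,\varepsilon(A,E)\,\|B\|_1\|f\|_1.
$$
By (5.1), this proves (1.5) for $\alpha_n^t$, and then for $\alpha^t$ by letting $n\to\infty$.

Now replace $B$ by $\tau_{h_j}(B)$, which has the same norm in $\mathcal W_1$. The assumptions force $|h_j|\to\infty$. Up to a constant depending on the two supports, the exponent in (1.5) is at most $-(\gamma-\sqrt{S_\gamma}/v_0)|h_j|$. So the commutators tend to $0$ on $\mathcal H^1$. Their norms are at most $2\|A\|\|B\|$, so they tend strongly to $0$ on $\mathcal H$. ∎

## Appendix. Localization of operators. Proof of Proposition 2.2.

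By (2.3) and the density of $\mathcal D$ in $\mathcal H$, it suffices to prove that
$$
|\langle(A-\rho_E(A))f,g\rangle|\le\frac\pi2\,\|f\|_1\|g\|\sum_{\lambda\in E}\delta_\lambda(A),\qquad f,g\in\mathcal D.\tag{A.1}
$$
The left side does not change if we remove from $E$ the sites where both $f$ and $g$ are in the vacuum. We may therefore assume that $E$ is finite, and regard $f$ and $g$ as functions of $x\in\mathbb R^E$ with values in $\mathcal H_{E^c}$.

Introduce a second variable $y\in\mathbb R^E$, with positions $\tilde Q_\lambda$ and momenta $\tilde P_\lambda$, on which $A$ does not act. Set
$$
f_\theta(x,y)=f(x\cos\theta+y\sin\theta)\,\Omega_E(y\cos\theta-x\sin\theta),
$$
and define $g_\theta$ in the same way. As functions of $(x,y)$, these are polynomials of bounded degree times a fixed Gaussian. They stay in a finite-dimensional span of occupation number vectors, so no question of domain arises.

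The function $\psi(\theta)=\langle Af_\theta,g_\theta\rangle$ satisfies $\psi(0)=\langle Af,g\rangle$. Since $f_{\pi/2}=\Omega_E(x)f(y)$, it also satisfies $\psi(\pi/2)=\langle\rho_E(A)f,g\rangle$. From $\partial_\theta f_\theta=i\sum_{\lambda\in E}(\tilde Q_\lambda P_\lambda-\tilde P_\lambda Q_\lambda)f_\theta$ we obtain
$$
\psi'(\theta)=i\sum_{\lambda\in E}\big\langle\big([Q_\lambda,A]\tilde P_\lambda-[P_\lambda,A]\tilde Q_\lambda\big)f_\theta,\,g_\theta\big\rangle.
$$
Undoing the rotation gives $\|g_\theta\|=\|g\|$ and
$$
\|\tilde Q_\lambda f_\theta\|\le\|Q_\lambda f\|+\|f\|\,\|Q_\lambda\Omega_E\|\le\|f\|_1,
$$
because $\|Q_\lambda\Omega_E\|=2^{-1/2}$. The same bound holds for $\tilde P_\lambda f_\theta$. Integrating $\psi'$ over $[0,\pi/2]$ proves (A.1). ∎
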